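# Existence of normal crossing functions on a compact real analytic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Fichou and Shiota, the set of equivalence classes of analytic functions with only normal crossing singularities on a compact analytic manifold is empty or countably infinite. We decide this alternative for every compact manifold. There is one obstruction in the fundamental group, a second one given by a parity, and no other; in particular the answer depends only on the homotopy type. We also determine the dimensions in which the first obstruction suffices.

## 1. Introduction

Blowings-up turn an analytic function into one with only normal crossing singularities, but they change the manifold. On a fixed compact manifold $M$ such functions may be hard to find. Fichou and Shiota proved that their right-left equivalence classes form a set which is either empty or countably infinite, in the analytic and in the Nash category ([F-S], theorem 3.2). They observed that it is empty for $S^2$ and $\mathbf RP^2$, and gave no general criterion. We know of no later one. The purpose of this paper is to decide the alternative in all cases.

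The first main result (theorem 3.1) is a necessary and sufficient condition. A compact connected manifold carries a normal crossing function if and only if it contains two disjoint normal crossing hypersurfaces whose complement has even Euler characteristic and whose crossings define a homomorphism $\pi_1(M)\to\mathbf Z/2*\mathbf Z/2$ with infinite image. We also express this condition by Stiefel–Whitney classes, which shows that it is a homotopy invariant.

The second main result (theorem 3.2) makes the criterion explicit. It is necessary that $M$ or a double covering of $M$ have positive first Betti number. This is sufficient for all manifolds of dimension $n$ exactly when $n\le3$, and for all orientable ones exactly when $n=1$ or $n\equiv2,3\pmod4$. Every manifold with $b_1>0$ and even Euler characteristic carries a normal crossing function, whereas $(S^1\times S^3)\#\mathbf CP^2$ carries none.

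The main work is to replace Morse singularities of arbitrary index by saddles $x_1x_2$ along submanifolds of codimension two. In dimension three these are round handles, and the procedure is related to Asimov's [As]. The use of transverse arcs to carry defects away goes back to Thurston [T]. Our simplification of hypersurfaces is a form of Stallings folding [St]; for Reeb graphs and free quotients of $\pi_1$ see [M-M]. The parity obstruction comes from the logarithmic tangent bundle, whose stable class is studied in [Kl] for smooth hypersurfaces and in [L-L-S-S] for simple normal crossings. Related parities of immersed hypersurfaces were computed by Eccles [E].

The rest of this section contains definitions, and section two collects tools. In section three we state the theorems and prove the easier implications. Section four contains the constructions, and section five completes the proofs.

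Unless otherwise specified, objects are of class $C^\infty$, $M$ is a closed connected manifold of dimension $n\ge1$, cohomology has coefficients in $\mathbf Z/2$, and $H^n(M)$ is identified with $\mathbf Z/2$. Corners are rounded when necessary.

### 1.1. Normal crossing functions and hypersurfaces

**Definition 1.1.** A $C^\infty$ (analytic, Nash) function is a *normal crossing function* if near each point it equals $\pm x^\alpha+\mathrm{const}$, with $\alpha\in\mathbf N^n-\{0\}$, in some $C^\infty$ (analytic, Nash) coordinates centered at the point. A *normal crossing hypersurface* is a compact set given locally by $x_1\cdots x_l=0$. Equivalently, it is the image of a self-transverse immersion of a closed $(n-1)$-manifold.

Set $D_\infty=\langle s_0,s_1\mid s_0^2=s_1^2=1\rangle$, and let $X_0,X_1\subset M$ be disjoint normal crossing hypersurfaces. Along a generic loop, write $s_i$ at each crossing of $X_i$. A generic homotopy only inserts or deletes squares $s_i^2$, so we obtain the *crossing homomorphism* $\pi_1(M)\to D_\infty$.

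**Definition 1.2.** The pair $(X_0,X_1)$ is *admissible* if its crossing homomorphism has infinite image and $\chi(M-X_0-X_1)$ is even.

### 1.2. Cobordisms and saddle functions

A cobordism is a compact $n$-manifold $W$ whose boundary is divided into two disjoint closed parts, the lower end $\partial_-W$ and the upper end $\partial_+W$.

**Definition 1.3.** A *saddle function* is a function $g:W\to[0,1]$ with $g^{-1}(0)=\partial_-W$ and $g^{-1}(1)=\partial_+W$, regular on the boundary, and of the form $x_1x_2+\mathrm{const}$ near each critical point. An arc is *vertical* if $g$ maps it diffeomorphically onto $[0,1]$.

A *marked cobordism* is a connected cobordism with nonempty connected ends, together with a neatly embedded arc $\gamma$ joining them. It is *good* if it has a saddle function for which $\gamma$ is vertical.

## 2. Preliminaries

For $n\ge3$ set $T_j=S^j\times D^{n-j}$, $1\le j\le n-2$. A *block* is a finite boundary connected sum of such manifolds. We write these sums additively, with $0=D^n$.

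### 2.1. Chambers and tubes

Let $X\subset M$ be a normal crossing hypersurface. A partition of unity gives a function $h\ge0$ with zero set $X$ which is locally $x_1^2\cdots x_l^2$ times a positive function. Near a point of $X$ we have $x_1\partial h/\partial x_1=(2+o(1))h$. So for small $\epsilon$ the set $\{0<h\le\epsilon\}$ has no critical point and is a product $h^{-1}(\epsilon)\times(0,\epsilon]$.

The manifold $E=\{h\ge\epsilon\}$ is a copy of $M$ cut open along $X$, and is a deformation retract of $M-X$. We call its components *chambers* and the components of $\partial E$ *sides*. The two normal directions at a smooth point of $X$ determine two sides, possibly equal, which we call *opposite*. Every side arises in this way. Since the nonsmooth points have codimension at least two in $M$, two sides bound the same component of $\{h\le\epsilon\}$ exactly when a chain of opposite sides connects them.

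Let $n\ge3$, and let $\sigma$ be an arc meeting $X$ only at its endpoints, transversally and at smooth points. To *add a tube* along $\sigma$ is to replace two discs of $X$ around the endpoints by a thin cylinder $S^{n-2}\times\sigma$. The effect on $E$ is to drill out $\sigma$ and to attach a 1-handle on the opposite sides at the two endpoints. Thus the parity of $\chi(E)$ is unchanged. The boundary $\partial E$ undergoes two 0-surgeries, and neither increases its number of components.

A tube along a small unknotted arc near one smooth point is called *trivial*. It adds a boundary summand $T_{n-2}$ to the side from which the arc starts, and a summand $T_1$ to the opposite side.

### 2.2. The parity of the complement

Set $\mathcal Q=\Omega^\infty\Sigma^\infty\mathbf RP^\infty$. Its homotopy groups are finite 2-groups, and $\pi_1(\mathcal Q)=\mathbf Z/2$. The inclusion $\mathbf RP^\infty=BO(1)\to BO$ extends to an infinite loop map $\mathcal Q\to BO$, which defines a homomorphism
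$$\xi:[M,\mathcal Q]\to\widetilde{KO}(M).$$
Let $N_n=\prod_{j\le n}|\pi_j(\mathcal Q)|$, a power of 2. By the Atiyah–Hirzebruch spectral sequence $N_n$ annihilates $[M,\mathcal Q]$. Hence
$$N_n\,\xi(\psi)=0\quad\text{for every }\psi:M\to\mathcal Q.\tag{1}$$

We use two classical facts.

**(A)** ([V], [K-S]) For a compact manifold $N$, the Pontryagin–Thom construction identifies $[N/\partial N,\mathcal Q]$ with the cobordism classes of codimension one immersions of closed manifolds in $\operatorname{Int}N$. A generic loop, or path with ends in $\partial N$, goes to the nonzero element of $\pi_1(\mathcal Q)$ exactly when it crosses the immersion an odd number of times. Likewise, the unoriented bordism group $\mathfrak N_n(\mathcal Q)$ is the bordism group of closed $n$-manifolds endowed with such an immersion.

**(B)** ([K-P], [Ad] chapter 4, [C-L-M] chapter I) Let $p:\tilde M\to M$ be a finite covering and $L$ a line bundle on $\tilde M$. The stable transfer followed by the classifying map of $L$ defines $\psi:M\to\mathcal Q$. This is the Pontryagin–Thom map of $p|_Y$, where $Y$ is the zero set of a transverse section of $L$, and $\xi(\psi)=p_*L-p_*\mathbf R$. These $\psi$ are the maps which factor through one of the structure maps $E\Sigma_k\times_{\Sigma_k}(\mathbf RP^\infty)^k\to\mathcal Q$. The structure maps are jointly surjective in mod 2 homology, hence in unoriented bordism.

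**Lemma 2.1.** *If $X\subset M$ is a normal crossing hypersurface with Pontryagin–Thom map $\psi$, then*
$$\chi(M-X)\equiv w_n(TM-\xi(\psi))\pmod 2.$$

*Proof.* The vector fields tangent to $X$ are the sections of a rank $n$ bundle $T^X$, with local frame $x_1\partial_1,\dots,x_l\partial_l,\partial_{l+1},\dots,\partial_n$. Choose $h$ as in 2.1 and Morse on $M-X$. Then $dh/h$ is a section of the dual of $T^X$. It does not vanish on $X$, and it has transverse zeros at the critical points of $h|_E$. Therefore $\chi(M-X)\equiv w_n(T^X)$.

The same bundle is defined on a bordism, and restricts to $T^X\oplus\mathbf R$ on the boundary. So both members of the formula are homomorphisms on $\mathfrak N_n(\mathcal Q)$. By (B) we may assume $X=p(Y)$, where $Y$ is the zero set of a generic section $s$ of $L$. The normal bundle $\nu$ of $Y$ is $L|_Y$, and we have exact sequences of $C^\infty(M)$-modules
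$$0\to\Gamma(T^X)\to\Gamma(TM)\to\Gamma(Y,\nu)\to0,$$
$$0\to C^\infty(\tilde M)\xrightarrow{\,s\,}\Gamma(\tilde M,L)\to\Gamma(Y,\nu)\to0.$$
In each of them the first two modules are projective. Schanuel's lemma gives $T^X\oplus p_*L\cong TM\oplus p_*\mathbf R$, that is, $T^X=TM-\xi(\psi)$. ∎

We shall also use the following cases of Wu's formula for a stable bundle:
$$w_{j+1}=Sq^1w_j+w_1w_j\quad(2\mid j),\qquad w_{j+2}=Sq^2w_j+w_2w_j\quad(4\mid j).\tag{2}$$
As maps into $H^n(M)$, the operations $Sq^1$ and $Sq^2$ are multiplication by $w_1(M)$ and by $v_2=w_2(M)+w_1(M)^2$. In particular
$$w_n(TM-\xi)=w_1(\xi)\,w_{n-1}(TM-\xi)\quad\text{for odd }n.\tag{3}$$

### 2.3. Fiber sums

Let $n\ge3$. For a marked cobordism $W$ and blocks $P,R$, let $W[P,R]$ be the boundary connected sum of $W$ with $P$ at the lower end and with $R$ at the upper end, formed away from $\gamma$. Blocks have connected boundary and admit orientation reversing diffeomorphisms, so this is a well defined marked cobordism. Let $C=S^{n-1}\times[0,1]$, marked by a segment $\{pt\}\times[0,1]$.

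Given two disjoint arcs running from a lower end to an upper end, in one cobordism or in two, their *fiber sum* is obtained by removing tubular neighborhoods and identifying the two cylinders $S^{n-2}\times[0,1]$. The identification can be composed with a reflection of $S^{n-2}$. If the arcs are vertical, we choose the neighborhoods so that the saddle function is the second coordinate. The fiber sum then inherits a saddle function.

We record two elementary facts.

**(F1)** The fiber sum of $W$, along an arc disjoint from $\gamma$, with $C[P,R]$, along its marking, is $W[P,R]$. Indeed, $C$ minus a neighborhood of its marking is $D^{n-1}\times[0,1]$, and this refills the neighborhood removed from $W$.

**(F2)** Let a ball in the interior of a manifold be joined to the boundary by an arc. Their union has arbitrarily small neighborhoods which are half-balls. Removing the interior of the ball therefore amounts to a boundary connected sum with $C$, in which the arc becomes the marking of $C$ and nothing changes outside the neighborhood. In particular a block $R$ minus an open ball, marked by any arc from the new sphere to $\partial R$, is $C[0,R]$.

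**Lemma 2.2.** *(1) If $W$ and $C[P,R]$ are good, so is $W[P,R]$.*

*(2) Let a connected hypersurface, crossed once by $\gamma$, divide $W$ into a lower marked cobordism $W_1$ and an upper one $W_2$. If $W_1[P_1,R_1]$ and $W_2[P_2,R_2]$ are good, so is $W[P_1+P_2,R_1+R_2]$.*

*Proof.* For (1), apply (F1) to a vertical arc close to $\gamma$.

For (2), take arcs $\alpha,\alpha'$ parallel to $\gamma$, on either side of it. Divide $C[0,R_1]$ into a lower copy of itself and an upper product $\partial R_1\times[0,1]$. Divide $C[P_2,0]$ into a lower product $\partial P_2\times[0,1]$ and an upper copy of itself. Form the fiber sums of $W[P_1,R_2]$ with these two cobordisms along $\alpha$ and $\alpha'$, matching the dividing hypersurfaces. By (F1) the result is $W[P_1+P_2,R_1+R_2]$.

Its lower part is the fiber sum of $W_1[P_1,R_1]$ with a product, along an arc parallel to the marking. Such an arc can be made vertical by an isotopy fixing the marking, so the lower part is good. The same holds for the upper part. We stack the two saddle functions, adjusting them in a collar of the dividing hypersurface. ∎

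## 3. Existence of normal crossing functions

### 3.1. The criterion

We identify $\pi_1(\mathcal Q\vee\mathcal Q)$ with $D_\infty$. For $\phi:M\to\mathcal Q\vee\mathcal Q$ we set $\xi_\phi=\xi(\nabla\circ\phi)$, where $\nabla:\mathcal Q\vee\mathcal Q\to\mathcal Q$ is the identity on each summand.

**Theorem 3.1.** *Let $M$ be a compact connected analytic (respectively Nash) manifold of dimension $n\ge1$. The following conditions are equivalent.*

1. *$M$ carries an analytic (resp. Nash) normal crossing function.*
2. *$M$ contains an admissible pair.*
3. *There is a map $\phi:M\to\mathcal Q\vee\mathcal Q$ such that $\phi_*\pi_1(M)$ is infinite and $w_n(TM-\xi_\phi)=0$.*

*The set of analytic (resp. Nash) right-left equivalence classes of normal crossing functions on $M$ is countably infinite if these conditions hold, and empty otherwise. Its cardinality depends only on the homotopy type of $M$.*

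The last two sentences follow from the equivalence, from theorem 3.2 of [F-S], and from the homotopy invariance of $w(M)$. A disconnected manifold is treated component by component. The implication (2)⇒(1) is proved in section five.

*Proof of (1)⇒(2).* Let $f$ be a normal crossing function. It has finitely many critical values $c_0<\dots<c_r$, among them its minimum and maximum. Let $X_0$ be the union of the critical levels and $X_1$ the union of the levels $F_j=f^{-1}((c_{j-1}+c_j)/2)$. Over $(c_{j-1},c_j)$ the function is a trivial fibration, so
$$\chi(M-X_0-X_1)=2\sum_j\chi(F_j).$$
Moreover each component of $M-X_0-X_1$ has smooth points of both $X_0$ and $X_1$ in its closure. Hence there is an infinite path crossing $X_0$ and $X_1$ alternately. There are finitely many components, so the path visits one of them after two different even numbers of crossings. This gives a loop with word $(s_0s_1)^m$, $m>0$, which has infinite order. ∎

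*Proof of (2)⇔(3).* Given a pair $(X_0,X_1)$, apply (A) to disjoint compact neighborhoods of $X_0$ and $X_1$, using one summand of $\mathcal Q\vee\mathcal Q$ for each. We obtain a map $\phi$ such that $\phi_*$ is the crossing homomorphism and $\nabla\circ\phi$ is the Pontryagin–Thom map of $X_0\cup X_1$.

Every $\phi$ arises in this way up to homotopy. To see this, replace the wedge point by an interval, make $\phi$ transverse to its midpoint, and apply (A) to the inverse images of the two halves. Lemma 2.1 now gives the equivalence. ∎

### 3.2. The role of the fundamental group

Consider the condition

$(*)$ *$M$ or a double covering of $M$ has positive first Betti number.*

**Theorem 3.2.** *Let $M$ be as in theorem 3.1.*

*(1) If $M$ carries a normal crossing function, then $(*)$ holds.*

*(2) If $(*)$ holds, then $M$ carries an analytic (resp. Nash) normal crossing function in each of the following cases:*

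- *(a) $\chi(M)$ is even, and either $n$ is even or $b_1(M)>0$;*
- *(b) $M$ is orientable and $n\equiv2,3\pmod4$;*
- *(c) $n\le3$.*

*(3) For every $n\ge4$ there is a closed $n$-manifold which satisfies $(*)$ and carries no normal crossing function. It can be chosen orientable if $n\equiv0,1\pmod4$.*

*Remark.* (i) In case (a) the proof gives a function whose only singularities are $\pm x_1^2$ and $x_1x_2$.

(ii) An odd Euler characteristic is not in itself an obstruction. If $N$ is a closed simply connected 4-manifold, then $(S^1\times S^3)\#N$ carries a normal crossing function if and only if $b_2(N)\ne1$. We prove this at the end of the paper.

## 4. Reductions

We first pass to $C^\infty$ functions. Next we simplify the chambers of an admissible pair, and finally we construct saddle functions on the simplified chambers.

### 4.1. Reduction to the $C^\infty$ case

**Proposition 4.1.** *If a compact analytic (resp. Nash) manifold carries a $C^\infty$ normal crossing function $f$, then it carries an analytic (resp. Nash) one with the same local exponents.*

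*Proof.* The argument is modeled on the proof of proposition 4.1 in [F-S]. Let $c$ run through the critical values of $f$, and let $X$ be the union of the levels $f^{-1}(c)$. It is the image of a self-transverse immersion of a closed manifold, on which we put an analytic structure. Such immersions are stable ([G-G], III.3), and analytic maps are dense [Gr]. After composing $f$ with a diffeomorphism we may thus assume that the immersion is analytic.

Near a point of $f^{-1}(c)$ we then have $f-c=u\,y^\alpha$, with analytic coordinates $y$ and a nowhere zero $C^\infty$ function $u$. The monomials $y^\alpha$ generate an invertible sheaf of analytic ideals, and $f-c$ is a nowhere zero $C^\infty$ section of the associated line bundle. Approximating it by an analytic section, we obtain an analytic function $p_c$ with $f-c=u_cp_c$ and $u_c>0$. Set
$$p=\prod_cp_c,\qquad q=\frac{\sum_c c\,(p/p_c)^2}{\sum_c(p/p_c)^2}.$$
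The zero sets of the $p_c$ are disjoint, so $q$ is analytic, and $p_c$ divides $q-c$. Therefore $f=q+\theta p$ with $\theta$ of class $C^\infty$.

Let $\tilde\theta$ be an analytic function $C^1$ close to $\theta$, and set $\tilde f=q+\tilde\theta p$. Then $\tilde f-c=\tilde u_cp_c$, with $\tilde u_c$ analytic and $C^1$ close to $u_c$. Absorbing the unit in a coordinate, we see that $\tilde f$ has the required form at each point of $X$.

Cover $X$ by finitely many compact coordinate neighborhoods on which $\alpha_1>0$ and $\alpha_1u+y_1\partial u/\partial y_1\ne0$. This inequality persists for $\tilde f$, so $\tilde f$ has no critical point off $X$ in these neighborhoods. By compactness it has none outside them.

Finally, on a compact Nash manifold an analytic normal crossing function is analytically right equivalent to a Nash one ([F-S], proposition 4.1). ∎

### 4.2. Reduction to balanced cobordisms

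In the rest of this section $n\ge3$. Set $e(W)=\chi(W)-\chi(\partial_-W)$. Counting handles gives
$$e(W[0,T_j])=e(W)+(-1)^j,\qquad e(W[T_j,0])=e(W)+(-1)^{n-j}.\tag{4}$$
A connected cobordism with nonempty connected ends is *balanced* if either $n$ and $e(W)$ are even, or $n$ is odd and $e(W)=0$.

**Proposition 4.2.** *If $M$ contains an admissible pair, then it contains a normal crossing hypersurface such that each side has exactly one opposite side and each chamber is a balanced cobordism.*

*Proof.* Choose an admissible pair for which $X=X_0\cup X_1$ has the least number of sides. Adding a tube with both endpoints on the same $X_i$ preserves admissibility: the parity is unchanged, and loops can be chosen to avoid the tube.

It follows that no chamber has two distinct sides along the same $X_i$, since a tube joining them would merge them. Also no side $S$ has two distinct opposite sides, since a tube in the chamber of $S$, joining the two corresponding smooth points, would merge these.

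Form the graph whose vertices are the chambers, with an edge for each pair of distinct opposite sides and a half-edge for each side opposite to itself. It is connected and has valence at most two. So it is a cycle, or a segment with at most one half-edge at each extremity.

Suppose it is a segment with at most one half-edge. Put the base point in an extreme chamber, the one with the half-edge if there is one. Let $H\subset D_\infty$ be the subgroup generated by the letter of that half-edge, so that $|H|\le2$. Let $g_W$ be the word read along the segment up to a chamber $W$. By induction on the number of crossings, every path from the base point to $W$ has its word in $Hg_W$. The image of the crossing homomorphism then lies in $H$, a contradiction.

Thus the chambers are cobordisms $W_1,\dots,W_r$ with connected ends, and $\partial_+W_j$ is opposite to $\partial_-W_{j+1}$ for $j<r$. Either $\partial_+W_r$ is opposite to $\partial_-W_1$, or each of these two sides is opposite to itself. Trivial tubes preserve this pattern. Set $e_j=e(W_j)$.

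*Case of even $n$.* Here $\sum e_j=\chi(E)$ is even. By (4), a trivial tube between $W_j$ and $W_{j+1}$ changes the parity of both $e_j$ and $e_{j+1}$. We make $e_1,\dots,e_{r-1}$ even in turn, and then $e_r$ is even too.

*Case of odd $n$ and a cycle.* The hypersurface $\partial_-W_1$ is connected, two-sided and nonseparating. We replace $X$ by it. There is now one chamber, with $e=\chi(M)=0$.

*Case of odd $n$ and a segment.* Each $\partial_-W_j$ separates $M$, so it bounds and has even Euler characteristic. Hence $\sum e_j\equiv\chi(E)$ is even. Choose a large even integer $t_0$ and set $t_j=t_0+e_1+\dots+e_j$. All $t_j$ are positive and $t_r$ is even. Add $t_0/2$ trivial tubes at $\partial_-W_1$, add $t_j$ at $\partial_+W_j$ for $0<j<r$, and add $t_r/2$ at $\partial_+W_r$. By (4), $e_j$ becomes $e_j+t_{j-1}-t_j=0$. ∎

### 4.3. Saddle functions on a stabilized cobordism

A marked cobordism is *elementary of index $k$* if it is obtained from a product $F\times[0,2]$ by attaching $m\ge1$ disjoint handles of index $k$ to $F\times\{2\}$, and then a collar. Its marking is required to be a segment $\{pt\}\times[0,2]$ missing the handles, continued by a collar line. Turned upside down, it is elementary of index $n-k$.

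**Lemma 4.3.** *Let $W$ be elementary of index $k$ with $m$ handles, where $2\le k\le n-1$. Then $W[T_1,\,T_1+mT_{n-k}]$ is good.*

*Proof.* We construct a saddle function on $W$ with two holes removed, and then eliminate the holes by fiber sums.

**Step 1.** *Construction of the function.*

The attaching regions $B_i\cong S^{k-1}\times D^{n-k}$ are connected. Their complement in $F$ is connected too, because it is the complement in $\partial_+W$ of neighborhoods of the belt spheres, which have codimension $k\ge2$. Join the $B_i$ by $m-1$ disjoint thickened arcs missing $\gamma$, so as to obtain their boundary connected sum $B\subset F$.

Thicken these connections slightly upwards. Together with the handles they form a ball $V_+$, attached to $H=F\times\{2\}$ along $B\times\{2\}$. Set
$$V_-=B\times[1,2],\qquad V=V_-\cup V_+.$$
Then $V$ is a ball. We round it so that the sphere $\Sigma=\partial V$ meets $H$ transversally along $\partial B\times\{2\}$. The set $H\cup\Sigma$ cuts $W$ into four pieces: $V_-$, $V_+$, and collars of the two ends.

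Let $u$ and $v$ be regular defining functions of $H$ and $\Sigma$, with $u<0$ below $H$ and $v<0$ inside $\Sigma$. The product $uv$ is negative on the lower collar and on $V_+$, and positive on the upper collar and on $V_-$. For small $\epsilon$, its critical points in $\{|uv|\le\epsilon\}$ are the points of $H\cap\Sigma$, where it has the form $x_1x_2$.

Stretching along the two collars, we identify $\{|uv|\le\epsilon\}$ with
$$Z=W-\operatorname{Int}V'_+-\operatorname{Int}V'_-,$$
where $V'_\pm$ is a slightly shrunken copy of $V_\pm$. So $Z$ has a saddle function, with
$$\partial_-Z=\partial_-W\sqcup\partial V'_+,\qquad\partial_+Z=\partial_+W\sqcup\partial V'_-.$$
A short arc crossing $H\cup\Sigma$ transversally at a smooth point, continued along collar lines, is vertical. We obtain three disjoint vertical arcs: $\gamma$, an arc $\beta_-$ from $\partial_-W$ to $\partial V'_-$, and an arc $\beta_+$ from $\partial V'_+$ to $\partial_+W$.

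**Step 2.** *The manifold $Z$ with its three arcs is obtained from the disjoint union of the marked cobordisms*
$$(W,\gamma),\qquad(C[0,mT_{n-k}],\beta_-),\qquad(C,\beta_+)$$
*by attaching two 1-handles away from the arcs. One joins the lower ends of the first and second, and the other joins the upper ends of the first and third.*

Let $R$ be $V-\operatorname{Int}V'_-$ with the sphere $\Sigma$ capped off by a second copy of $V$. It is obtained from this copy by attaching the $m$ dual handles along the framed belt spheres. Now $V$ is a boundary connected sum of $m$ balls $D^k\times D^{n-k}$, and each belt sphere is $0\times S^{n-k-1}$ in its own summand, with the product framing. Attaching the dual handle to this summand gives $D^k\times S^{n-k}$. Hence $R\cong mT_{n-k}$.

A small neighborhood $U$ of $V\cup\beta_-$ is a half-ball based on $\partial_-W$ and missing $\gamma$. Thus $W-\operatorname{Int}V'_-$ is the boundary connected sum, along the lower ends, of $W$ and $U-\operatorname{Int}V'_-$. The latter is $R$ minus an open ball, and it contains $\beta_-$. By (F2) it is $C[0,R]$.

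Next apply (F2) in $W-\operatorname{Int}V'_-$ to the ball $V'_+$ and the arc $\beta_+$, which miss $\gamma$ and $\beta_-$. This produces the summand $C$ and proves step 2.

**Step 3.** *Elimination of the holes.*

Take two disjoint vertical arcs $\alpha_\pm$ close to $\gamma$ and disjoint from it. In $Z$, form the fiber sums of $\alpha_-$ with $\beta_-$ and of $\alpha_+$ with $\beta_+$. The resulting cobordism $Z'$ has a saddle function for which $\gamma$ is vertical.

The 1-handles of step 2 miss all the arcs, so we may form the fiber sums first and attach these handles afterwards. By (F1), $Z'$ is therefore $W[0,mT_{n-k}]$ with one 1-handle attached to each end, away from $\gamma$.

The ends are connected, so the feet of each handle can be moved into a disc. Each handle thus adds either $T_1$ or the nonorientable $D^{n-1}$-bundle over $S^1$. Composing the identification along $\beta_-$ with a reflection reverses the orientation of one foot of the lower handle, and exchanges these two possibilities. The same holds, independently, for $\beta_+$ and the upper handle. With suitable choices, $Z'=W[T_1,\,T_1+mT_{n-k}]$. ∎

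**Proposition 4.4.** *Let $W$ be a balanced cobordism, and set $A=T_1+T_{n-2}$. Then $W[mA,mA]$ has a saddle function for all sufficiently large $m$.*

*Proof.* Call an integer $\delta$ a *defect* of a marked cobordism $W'$ if $W'[aT_1,bT_1]$ is good for some $a,b\ge0$ with $b-a=\delta$. By lemma 2.2,(2), defects add when cobordisms are stacked. They change sign when a cobordism is turned upside down.

For $1\le k\le n-1$, let $\Delta_k$ be the set of integers which are defects of every elementary marked cobordism of index $k$ with one handle. Then $\Delta_{n-k}=-\Delta_k$.

**Step 1.** *$\Delta_k$ contains $(-1)^k$. If $n$ is even, it contains both $1$ and $-1$.*

Lemma 4.3 with $k=n-1$ gives $1\in\Delta_{n-1}$, hence $-1\in\Delta_1$.

Let $W'$ have one handle, of index $k\ge2$. In its upper collar, away from the marking, insert a cancelling pair of handles of indices $n-k$ and $n-k+1$. This divides $W'$ into $W'[0,T_{n-k}]$ and an elementary marked cobordism of index $n+1-k$. By lemma 4.3 the first part has defect $0$. Hence $\Delta_k\supset\Delta_{n+1-k}$.

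Since $k\mapsto n+1-k$ is an involution of $\{2,\dots,n-1\}$, equality holds, and
$$\Delta_k=\Delta_{n+1-k}=-\Delta_{k-1}.$$
Starting from $\Delta_1$ and from $\Delta_{n-1}$, we find that $\Delta_k$ contains $(-1)^k$ and $(-1)^{n-1-k}$.

**Step 2.** *For a suitable marking, $W$ has defect $0$.*

Choose a Morse function on $W$ with distinct critical values, ordered by index, and without critical points of index $0$ or $n$ ([Mi], §§4 and 8). All regular levels are connected. Indeed, each is obtained from $\partial_-W$ through handles of index at most $n-2$, or from $\partial_+W$ through dual handles of index $1$.

A generic gradient line starting on $\partial_-W$ reaches $\partial_+W$. We take it as the marking. Then $W$ is a stack of elementary marked cobordisms with one handle each, or a product.

If $n$ is odd, step 1 gives the defect $\sum(-1)^{\mathrm{index}}=e(W)=0$. If $n$ is even, the number of handles is even, and we choose the defect $1$ for half of them and $-1$ for the others.

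**Step 3.** *Conclusion.*

By step 2, $W[aT_1,aT_1]$ is good for some $a\ge0$. For $r\ge1$ the cobordism $C[rT_{n-2},0]$ is elementary of index $2$ with $r$ handles. By lemma 4.3,
$$C[T_1+rT_{n-2},\;T_1+rT_{n-2}]$$
is good. Lemma 2.2,(1) with $r=a+1$ shows that $W[(a+1)A,(a+1)A]$ is good. Applying it repeatedly with $r=1$ gives every $m\ge a+1$. ∎

## 5. Proofs of theorems 3.1 and 3.2

### 5.1. End of the proof of theorem 3.1

Assume (2). We first find a nonempty normal crossing hypersurface all of whose chambers carry saddle functions.

If $n\le2$, then $M$ is a circle or a surface with $\chi\le0$, because $\pi_1(M)$ is infinite. It contains a connected two-sided nonseparating hypersurface. The chamber of this hypersurface has a Morse function without interior extrema, which is a saddle function.

If $n\ge3$, take the hypersurface of proposition 4.2 and add $m$ trivial tubes on every side. Each side has exactly one opposite, so each receives $m$ summands $T_{n-2}$ and $m$ summands $T_1$. Every chamber $W$ becomes $W[mA,mA]$, and proposition 4.4 applies for large $m$.

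Let $h$ and $E=\{h\ge\epsilon\}$ be associated with the resulting hypersurface, and let $g:E\to[0,1]$ be given by the saddle functions. After a reparametrization, $1/2$ is a regular value of $g$. The functions $h$ and $\epsilon+g(1-g)$ both equal $\epsilon$ on $\partial E$ and have positive inward derivative there. By uniqueness of collars, we may compose $g$ with a diffeomorphism of $E$ so that they agree near $\partial E$. Set
$$f=h\ \text{ on }M-E,\qquad f=\epsilon+g(1-g)\ \text{ on }E.$$

Along the hypersurface, $f$ is a unit times $x_1^2\cdots x_l^2$. Along $g^{-1}(1/2)$ it is a constant minus $(g-1/2)^2$. At a critical point of $g$ it is a constant plus a unit times $x_1x_2$. It has no other critical point. So $f$ is a $C^\infty$ normal crossing function, and proposition 4.1 gives (1). ∎

If the admissible pair is smooth, we can minimize in proposition 4.2 among smooth pairs, since tubes preserve smoothness. Then $l=1$ above. This will give remark (i).

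### 5.2. Proof of theorem 3.2

Condition $(*)$ is equivalent to the existence of a homomorphism $\pi_1(M)\to D_\infty$ with infinite image. Indeed, given such a homomorphism, the inverse image of $\langle s_0s_1\rangle$ has index at most two and maps nontrivially to $\mathbf Z$.

The converse is clear if $b_1(M)>0$. Otherwise let $\lambda:H\to\mathbf Z$ be a nonzero homomorphism on a subgroup of index two, and let $t\notin H$. Since $b_1(M)=0$, the covering involution acts by $-1$ on rational first cohomology. Hence $\lambda(tgt^{-1})=-\lambda(g)$ for $g\in H$, and $\lambda(t^2)=0$. We send $g$ to $(s_0s_1)^{\lambda(g)}$ and $t$ to $s_0$.

Part (1) now follows from theorem 3.1.

*Proof of (2).* By $(*)$ there is a map $M\to\mathbf RP^\infty\vee\mathbf RP^\infty=K(D_\infty,1)$ with infinite image on $\pi_1$. By transversality, the induced homomorphism is the crossing homomorphism of two disjoint smooth hypersurfaces. For smooth pairs,
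$$\chi(M-X_0-X_1)\equiv\chi(M)+\chi(X_0)+\chi(X_1)\pmod2.$$

(a) If $n$ is even, then $\chi(X_i)=0$ and this pair is admissible. If $b_1(M)>0$, take two parallel copies of a connected two-sided nonseparating hypersurface.

(b) If $n\equiv2\pmod4$, then $\chi(M)$ is even and (a) applies. Let $n\equiv3\pmod4$. Compose the above map, on each summand, with three times the inclusion $\mathbf RP^\infty\to\mathcal Q$. The resulting $\phi$ has infinite image on $\pi_1$.

Products of positive degree classes from different summands vanish, so $w(\xi_\phi)=(1+a)^3$ with $a=w_1(\xi_\phi)$. Set $\tau=TM-\xi_\phi$ and $z=w_{n-3}(\tau)$. Since $(1+a)^{-3}=1+a+a^4+\cdots$ and $M$ is orientable, $w_2(\tau)=w_2(M)=v_2$. By formulas (2) and (3),
$$w_n(\tau)=a\,Sq^2z+v_2az=a\,Sq^2z+Sq^2(az)=a^2Sq^1z=Sq^1(a^2z)=0.$$
So condition (3) of theorem 3.1 holds.

(c) The case $n\le2$ was treated in 5.1. An orientable 3-manifold falls under (b). A nonorientable one has $b_1=1+b_2>0$ and falls under (a). ∎

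*Proof of (3).* Let $k\ge1$. In each case we take an arbitrary map $\phi$ to $\mathcal Q\vee\mathcal Q$ with infinite image on $\pi_1$. We write $\xi=\xi_\phi$, let $\tau$ be the tangent bundle minus $\xi$, and show that $w_n(\tau)=1$. We use that $\widetilde{KO}(S^{4k-1})=0$, and that $\widetilde{KO}(S^{4k})$ and $\widetilde{KO}(\mathbf CP^{2k})$ are free abelian [Fu].

**Case $n=4k$.** Take $M=(S^1\times S^{n-1})\#\mathbf CP^{2k}$, and let $u$ generate $H^1(M)$. Collapsing $S^1\vee S^{n-1}\subset M$ gives $\mathbf CP^{2k}$, and the two projections of this wedge extend to $M$. Hence
$$\widetilde{KO}(M)=\widetilde{KO}(\mathbf CP^{2k})\oplus\widetilde{KO}(S^1).$$
By formula (1), $\xi$ has finite order. So it comes from $S^1$, and $w(\xi)$ is $1$ or $1+u$. The class $u$ is dual to a sphere with trivial normal bundle, whence $u\,w_{n-1}(M)=0$. Therefore $w_n(\tau)=w_n(M)=1$, because $\chi(M)=2k-1$.

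**Case $n=4k+1$.** Set $K_0=\mathbf CP^{2k}$, $K_1=S^{4k}$ and $d=2^nN_n$. In $S^1\times K_i$ choose an embedded circle which projects to $S^1$ as a $d$-fold covering. Let $M$ be obtained from $(S^1\times K_0)\#(S^1\times K_1)$ by surgery on these two circles. It is orientable and $\pi_1(M)=\mathbf Z/d*\mathbf Z/d$, so $(*)$ holds.

Let $a_0,a_1\in H^1(M)$ be dual to the two generators. Since $\phi_*$ has infinite image, it sends both generators to elements of order two. Hence $w_1(\xi)=a_0+a_1$.

Let $G_i=D^2\times S^{n-2}$ be the piece inserted by the $i$-th surgery. A fiber $K_i$ loses $d$ discs in the surgery. Complete what remains by the product of $d$ radii of $D^2$ with $S^{n-2}$. This gives a mod 2 cycle $Z_i$, Poincaré dual to $a_i$. The quotient $Z_i/(Z_i\cap G_i)$ is $K_i$ with $d$ points identified. It has the cohomology of $K_i$ in degrees at least two, and $[Z_i]$ and $[K_i]$ have the same image in its homology.

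A stable bundle $\zeta$ on $M$ can be trivialized over $G_i$. Its restriction to $Z_i$ then descends to this quotient, and pulls back to a class $\hat\zeta\in\widetilde{KO}(K_i)$. A change of trivialization alters the clutching by the same element of $\pi_{4k-1}(O)$ on each of the $d$ discs. So $\zeta\mapsto\hat\zeta$ is a homomorphism
$$\widetilde{KO}(M)\to\widetilde{KO}(K_i)/d\,\widetilde{KO}(K_i).$$
It sends $TM$ to $TK_i$. Indeed, these bundles agree stably off the discs. Their trivializations over $G_i$ and over the removed neighborhood of the circle differ by a map $S^1\times S^{n-2}\to O$, hence by the same element on each of the $d$ spheres.

By formula (1) and the freeness of $\widetilde{KO}(K_i)$, the class $\hat\xi$ is divisible by $2^n$. Classes divisible by $2^n$ have total Stiefel–Whitney class $1$ on $K_i$. Consequently
$$a_i\,w_{n-1}(\tau)=\chi(K_i)\bmod2,\qquad a_i\,w_2(\xi)=0.\tag{5}$$
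By formula (3), $w_n(\tau)=\chi(K_0)+\chi(K_1)=1$ in $\mathbf Z/2$.

**Cases $n=4k+2$ and $n=4k+3$.** Take $M\times\mathbf RP^2$, where $M$ is the preceding example of dimension $n-2$. It satisfies $(*)$. Let $x$ generate $H^1(\mathbf RP^2)$. Note that all products of two elements of $H^1(M)$ vanish.

An infinite subgroup of $D_\infty$ has no central element of order two. So $\phi_*$ kills $\pi_1(\mathbf RP^2)$ and has infinite image on $\pi_1(M)$. In particular $a=w_1(\xi)$ lies in $H^1(M)$, and the preceding computations apply to $\phi|_M$.

The restriction of $\phi$ to $\mathbf RP^2$ lifts to the universal covering of $\mathcal Q\vee\mathcal Q$, and the homology class of the lift is invariant under $\phi_*\pi_1(M)$. This covering is an infinite chain of copies of the universal covering of $\mathcal Q$. Its $H_2$ is the corresponding direct sum, which an element of infinite order shifts. So the class is zero, and $w_2(\xi)$ has no $x^2$ term. It follows that
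$$v_2+w_2(\tau)=x^2+xa+a^2+w_2(\xi)=x^2+bx+y,$$
where $b\in H^1(M)$ and $y=w_2(\xi|_M)$.

Let $n=4k+2$. Then $y=0$ and $b\in\{0,u\}$, and formula (2) gives $w_n(\tau)=(x^2+bx)\,w_{4k}(\tau)$. The first term is $w_{4k}(\tau|_M)=1$. The class $ux$ is dual to $S^{4k-1}\times\mathbf RP^1$. There the stable class of $\tau$ has finite order, so it comes from the circle. Hence the second term is zero.

Let $n=4k+3$. Since $a^2=0$, we have $a\,Sq^2w_{4k}(\tau)=Sq^2(a\,w_{4k}(\tau))$. Formulas (2) and (3) give
$$w_n(\tau)=a\,(x^2+bx+y)\,w_{4k}(\tau).$$
Here $ab=0$, and $ay=0$ by (5). Thus $w_n(\tau)=a\,w_{4k}(\tau|_M)=1$, again by (5). ∎

*Proof of remark (ii).* Set $M=(S^1\times S^3)\#N$. If $b_2(N)$ is even, apply theorem 3.2,(2)(a). If $b_2(N)=1$, then $M$ is homotopy equivalent to the first example above.

Let $b_2(N)\ge3$ be odd. The mod 2 intersection form has an orthonormal basis. Lift three of its vectors to integral classes. Two of the lifts have squares congruent mod 4, and their sum $y$ satisfies $y^2\equiv2\pmod4$.

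Since $Sq^2y=0$, the class $y$ is induced by a stable map $N\to S^2$. Composing with the stable Hopf map $S^2\to S^1\subset\mathbf RP^\infty$ gives $\psi:N\to\mathcal Q$. The class $\xi=\xi(\psi)$ has $w_1=0$, and $w_2=y\bmod2$ because $\eta^2$ generates $\pi_2(BO)$. Also $p_1(\xi)=0$ by formula (1). The Pontryagin square relation $\mathcal P(w_2)\equiv p_1+2w_4\pmod4$ gives $w_4(\xi)=1$. Hence
$$w_4(TN-\xi)=w_4(N)+w_2(N)y+y^2+w_4(\xi)=1+0+0+1=0.$$

Map $M$ to $S^1\vee N$. Send $S^1$ to the loop $s_0s_1$, and send $N$ by $\psi$ to the first summand of $\mathcal Q\vee\mathcal Q$. The composite satisfies condition (3) of theorem 3.1. ∎
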